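# Dynamically induced conformations of arbitrary shape in bead-spring chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast vibration of stiff springs generates an effective potential for the bending angles of a bead-spring chain. In the absence of a bending potential, this mechanism is known to stabilize straight and folded conformations. We prove that it can hold essentially any planar shape. A long chain of identical beads and identical springs can be held arbitrarily close to any prescribed curve, merely by choosing the energies of its normal modes. If the masses and spring constants may also be chosen, every polygonal line without right angles is realized exactly with three excited modes and two auxiliary beads, and neither number can be reduced in general. No hypothesis on the mode energies is used. In the full Hamiltonian dynamics, these conformations persist for longer than any power of the inverse vibration amplitude.

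## I. INTRODUCTION

What a molecule or a linkage can do depends on its shape, and a shape is normally stored in a potential energy function. Fast motion offers a second way to store it. The classical example is the Kapitza pendulum, which stands upside down when its pivot is shaken [1].

Yamaguchi, Yanagita, Konishi, and Toda [2] found an autonomous counterpart. In a chain of three beads and two stiff springs, the spring vibration contributes to an effective potential for the bending angle, and the contribution depends on the excited modes. They named a local minimum of this potential a dynamically induced conformation (DIC). Their derivation rests on the hypothesis that the ratio of the mode energies is constant. Without a bending potential, their only DICs are the straight and the fully folded chain.

Yamaguchi [3] extended the theory to $N$ beads. He analyzed the conformations that lie on a line and found that the lowest mode stabilizes them. Later works treat a Lennard-Jones transition state [4] and a straight chain in a solvent [5]. Sogo and Yamaguchi [6] studied asymmetric three-bead chains and left the design of conformation dynamics as an open inverse problem. To our knowledge, no stable angle other than a multiple of $\pi/2$ has been obtained from vibration alone.

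We solve the inverse problem for stationary conformations, with no bending potential.

1. One sufficiently long homogeneous chain has a DIC near every planar curve of its length. Only the mode energies depend on the curve (Theorem 2 and Corollary 1).
2. Every polygonal line without right angles is exactly a DIC of a suitable inhomogeneous chain, with three excited modes and two auxiliary beads (Theorem 3).
3. Both numbers are optimal, and five is the smallest number of beads that can hold an oblique angle (Proposition 1 and Sec. V C).

We replace the hypothesis of Ref. [2] by the adiabatic invariance of the mode actions. The resulting form of the effective potential is due to Rubin and Ungar [7] and Takens [8]. See also Bornemann [9], and Ref. [10] for a two-spring chain. Its long-time validity follows from a normal form argument of the kind used by Benettin, Galgani, and Giorgilli [11], which we include for completeness. Our contribution is to determine which minima this potential can have.

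Section II defines the model, and Sec. III introduces the effective potential. Homogeneous chains are treated in Sec. IV, and chains with few excited modes in Sec. V. Section VI contains a summary and discussions. The longer computations are in the appendices.

## II. MODEL

We consider $N=n+1$ beads with masses $m_i$ and positions $\mathbf r_i\in\mathbb R^2$, joined in series by $n$ springs. Write $\mathbf r_{i+1}-\mathbf r_i=l_i(\cos\theta_i,\sin\theta_i)$. The conformation is the vector $\phi$ of bending angles $\phi_i=\theta_{i+1}-\theta_i$, $1\le i\le n-1$. We call joint $i$ *collinear* if $\cos^2\phi_i=1$, *straight* if $\phi_i=0$, and *oblique* if $0<\cos^2\phi_i<1$.

Let $\rho_i$ be the deviation of $l_i$ from its natural length. Let $\pi_i$ and $L_i$ be the momenta conjugate to $\rho_i$ and $\theta_i$. In the center-of-mass frame,

$$
H=\tfrac12\pi^{\rm T}A\pi+\pi^{\rm T}BL+\tfrac12L^{\rm T}CL+\sum_{i=1}^nV_i(\rho_i)+\epsilon^2V_{\rm bend}(\phi).\tag{1}
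$$

The potentials are smooth, and $V_i=k_i\rho_i^2/2+O(\rho_i^3)$ with $k_i>0$. The kinetic energy is positive definite, and $B$ and $C$ are smooth functions of $(\rho,\phi)$. The matrix $A$ is symmetric and tridiagonal, with

$$
A_{ii}=\frac1{m_i}+\frac1{m_{i+1}},\qquad A_{i,i+1}=-\frac{\cos\phi_i}{m_{i+1}}.
$$

As in Ref. [2], the vibration amplitude is $O(\epsilon)$ with $\epsilon\ll1$, so bending takes place on the timescale $1/\epsilon$. There is no excluded volume.

## III. THEORY

### A. Normal modes and effective potential

Put $K={\rm diag}(k_1,\dots,k_n)$. The squared spring frequencies $\lambda_j=\omega_j^2$ are the eigenvalues of the positive definite tridiagonal matrix $J(\phi)=K^{1/2}AK^{1/2}$. They depend only on

$$
a_i=J_{ii}=k_i\Big(\frac1{m_i}+\frac1{m_{i+1}}\Big),\qquad x_i=J_{i,i+1}^2=\bar x_i\cos^2\phi_i,\qquad \bar x_i=\frac{k_ik_{i+1}}{m_{i+1}^2}.\tag{2}
$$

Indeed, the characteristic polynomial $P=P_n$ is generated by

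$$
P_{i+1}=(\lambda-a_{i+1})P_i-x_iP_{i-1},\qquad P_0=1,\quad P_{-1}=0.\tag{3}
$$

The eigenvalues are distinct whenever all $x_i>0$.

With unit eigenvectors $u_j$, the mode energies and the scaled actions are

$$
E_j=\tfrac12\big(u_j\cdot K^{1/2}\rho\big)^2+\frac{\big(u_j\cdot K^{1/2}\dot\rho\big)^2}{2\lambda_j},\qquad \mathcal I_j=\frac{E_j}{\epsilon^2\omega_j}.
$$

For a vector $I$ of nonnegative actions, the effective potential is

$$
V_{\rm eff}=V_{\rm bend}+U,\qquad U(\phi)=\sum_{j=1}^nI_j\,\omega_j(\phi).\tag{4}
$$

We call $\phi^*$ a **DIC** for $I$ if the frequencies are distinct at $\phi^*$ and $V_{\rm eff}$ has a strict local minimum there. Mode $j$ is *excited* if $I_j>0$.

The force $-\epsilon^2\nabla U=-\sum_jE_j\nabla\log\omega_j$ agrees with the averaged force of Ref. [2]. The closure is different: $E_j/\omega_j$ is conserved, rather than $E_i/E_j$.

### B. Long-time stability

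**Theorem 1.** *Let $\phi^*$ be a DIC for $I$, and let $R\ge3$. Suppose that $z\cdot\omega(\phi^*)\ne0$ for all $z\in\mathbb Z^n$ with $0<\sum_j|z_j|\le R$. For every $\sigma>0$ there are $\delta,\epsilon_0,C>0$ with the following property. If $0<\epsilon<\epsilon_0$ and*

$$
|\phi(0)-\phi^*|\le\delta,\qquad|\mathcal I(0)-I|\le\delta,\qquad|L(0)|\le\delta\epsilon,
$$

*then the solution of Eq. (1) satisfies*

$$
|\phi(t)-\phi^*|<\sigma,\qquad|\mathcal I(t)-\mathcal I(0)|\le C\epsilon\qquad\text{for }|t|\le\epsilon^{2-R}.
$$

The proof is in Appendix A. If the frequencies are rationally independent, the theorem applies for every $R$. Admissible initial conditions are obtained by displacing the springs along the excited modes and releasing the beads from rest.

### C. A criterion for a minimum

From now on $V_{\rm bend}=0$. We regard $U$ as a function of $x$ and write $\partial_i=\partial/\partial x_i$. At the target conformation we specify the excitation by the weights $f_j=I_j/(2\omega_j)\ge0$, which correspond to $E_j=2\epsilon^2\lambda_jf_j$. Then

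$$
\nabla U=\sum_jf_j\nabla\lambda_j,\qquad\nabla^2U=\sum_jf_j\Big[\nabla^2\lambda_j-\frac{\nabla\lambda_j\nabla\lambda_j^{\rm T}}{2\lambda_j}\Big].\tag{5}
$$

**Lemma 1.** *Suppose that the frequencies are distinct at $\phi^*$. Designate some joints as corners, collect their variables $x_i$ in a vector $\xi$, and let all other joints be straight. Then $\phi^*$ is a DIC if, at $\phi^*$,*

$$
\nabla_\xi U=0,\qquad\nabla_\xi^2U>0,\qquad\partial_iU<0\ \text{ at every other joint}.\tag{6}
$$

*Proof.* At a straight joint $x_i=\bar x_i$ is maximal. Near $\phi^*$, lowering any of these variables strictly raises $U$. With them at their maxima, $U$ has a strict minimum in $\xi$. Finally, $\phi^*$ is isolated among the conformations having the same $x$. ∎

## IV. EFFECTIVE POTENTIAL OF A HOMOGENEOUS CHAIN

In this section $m_i=k_i=1$ and all natural lengths are equal. Thus $a_i=2$ and $x_i=\cos^2\phi_i$.

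### A. Statement

Fix $d\ge1$ oblique angles $\varphi_1,\dots,\varphi_d$. Fix also rationally independent numbers $s_0,\dots,s_d>0$ with sum one. Consider a sequence of chains with $N=2M+1$ beads, where

$$
M=M_0+\dots+M_d\to\infty,\qquad M_q/M\to s_q.
$$

The target conformation consists of straight pieces of $2M_0,\dots,2M_d$ springs, which meet at the angles $\varphi_p$. Its corners are the joints $h_p=2(M_0+\dots+M_{p-1})$, with $\xi_p=\cos^2\varphi_p$. We also put $h_0=0$ and $h_{d+1}=n$.

**Theorem 2.** *For all large $M$, the target conformation is a DIC. It suffices to give all modes a common energy and to add energy to at most $3d$ of them. For almost every $(\varphi_1,\dots,\varphi_d)$, the frequencies are rationally independent whenever $N$ is prime.*

**Corollary 1.** *For every $\sigma>0$ there is $N_0$ with the following property. Let $N\ge N_0$ be prime, and let $\mathbf c:[0,1]\to\mathbb R^2$ be any curve with $|\mathbf c(s)-\mathbf c(s')|\le|s-s'|$. Then the homogeneous chain of $N$ beads and total length one has a DIC with rationally independent frequencies which, after a rigid motion, satisfies*

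$$
\big|\mathbf r_i-\mathbf c\big((i-1)/n\big)\big|<\sigma\qquad(1\le i\le N).
$$

The construction has two ingredients. The common energy straightens the pieces, with a strength that grows away from the corners. A few modes near the center of the band then lock the corner angles.

### B. Equipartition background

Equal mode energies correspond to $f_j=\eta/\lambda_j$ with a constant $\eta>0$. Put $D=\det J$. By Eq. (5), these weights contribute

$$
\eta\nabla\log D\quad\text{to }\nabla U,\qquad\text{and at least}\quad\eta\nabla^2\log D\quad\text{to }\nabla^2U.\tag{7}
$$

The second statement holds because $\nabla^2\log\lambda=\nabla^2\lambda/\lambda-\nabla\lambda\nabla\lambda^{\rm T}/\lambda^2$. Up to a factor, $\log D$ is the Fixman potential [12].

Define $\beta_i=-x_i\partial_i\log D$, and set $\beta_0=\beta_n=0$.

**Lemma 2.** *At the target, $\beta_i\ge0$, and $\nabla_\xi\log D$ and $\nabla_\xi^2\log D$ are bounded uniformly in $M$. For large $M$, every straight joint $i$ satisfies*

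$$
\beta_i\ge\beta_h+\tfrac13|i-h|,\tag{8}
$$

*where $h$ is the nearest of $h_0,\dots,h_{d+1}$.*

The proof is in Appendix B.

### C. Modes near the band center

**Lemma 3.** *There are vectors $v_\nu$ spanning $\mathbb R^d$, symmetric matrices $Q_\nu$, and numbers $c_\nu>0$, for $1\le\nu\le3d$, such that*

$$
\sum_\nu c_\nu v_\nu=0,\qquad\sum_\nu c_\nu Q_\nu=\mathbb 1,\tag{9}
$$

*and the following holds. For every $\eta>0$ there is $\kappa_0$ such that, for all large $M$, the target has modes $j_\nu$ with*

$$
|\lambda_{j_\nu}-2|\le\frac{\kappa_0}M,\qquad|M\nabla_\xi\lambda_{j_\nu}-v_\nu|\le\eta,\qquad|M\nabla_\xi^2\lambda_{j_\nu}-Q_\nu|\le\eta.\tag{10}
$$

The proof is in Appendix C.

We also need the force that these modes exert on the straight joints. For an eigenvalue $\lambda$ with unit eigenvector $u$, put

$$
t_i=x_i\partial_i\lambda=J_{i,i+1}u(i)u(i+1),\qquad t_0=t_n=0.
$$

The eigenvalue equation gives $t_{i-1}+t_i=(\lambda-2)u(i)^2$.

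Suppose $|\lambda-2|\le\kappa_0/M$. Away from the corners, the map $(u(i-1),u(i))\mapsto(u(i),u(i+1))$ and its inverse have norm at most $1+\kappa_0/M$. The at most $2d$ remaining maps and their inverses are bounded. Hence the numbers $u(i)^2+u(i+1)^2$ are all comparable, uniformly in $M$. It follows that $u(i)^2=O(1/M)$, and so

$$
|t_{i-1}+t_i|=O(M^{-2}),\tag{11}
$$

uniformly in $i$, with a constant that depends on $\kappa_0$.

### D. Final result

*Proof of Theorem 2.* Give every mode the weight $\eta/\lambda_j$, and add the weight $M\tilde c_\nu$ to mode $j_\nu$. We verify the three conditions of Eq. (6).

The first condition reads

$$
\sum_\nu\tilde c_\nu\,M\nabla_\xi\lambda_{j_\nu}+\eta\nabla_\xi\log D=0.
$$

The $v_\nu$ span $\mathbb R^d$. By Eqs. (9) and (10) and Lemma 2, for small $\eta$ this linear system has a solution $\tilde c_\nu=c_\nu+O(\eta)>0$, with a constant independent of $M$.

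For the second condition, Eqs. (5), (7), (9), and (10) and Lemma 2 give

$$
\nabla_\xi^2U\ge\big[1-O(\eta)-O(1/M)\big]\mathbb 1.
$$

We fix $\eta$ so small that the right-hand side is positive for large $M$. This also fixes $\kappa_0$.

For the third condition, put $T_i=M\sum_\nu\tilde c_\nu x_i\partial_i\lambda_{j_\nu}$ and $T_0=T_n=0$. Then $x_i\partial_iU=T_i-\eta\beta_i$. The first condition gives $T_h=\eta\beta_h\ge0$ for every $h\in\{h_0,\dots,h_{d+1}\}$. Equation (11) gives $|T_{i-1}+T_i|\le C/M$, with $C$ independent of $M$. Therefore

$$
|T_i|\le\eta\beta_h+C|i-h|/M.
$$

Taking the nearest $h$ and using Eq. (8), we find at every straight joint

$$
x_i\partial_iU\le|i-h|\Big(\frac CM-\frac\eta3\Big)<0
$$

for large $M$. Lemma 1 now shows that the target is a DIC. Rational independence is proved in Appendix D. ∎

*Proof of Corollary 1.* Each curve is a uniform limit of polygonal lines traversed at unit speed. To see this, divide $[0,1]$ into short intervals, and replace each arc by two segments with the same endpoints and with total length equal to that of the interval.

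A small perturbation makes the side lengths rationally independent and the angles oblique and generic in the sense of Theorem 2. The curves with $\mathbf c(0)=0$ form a compact set, so finitely many such polygonal lines approximate all of them within $\sigma/2$. Apply Theorem 2 to each line, with $|M_q-Ms_q|\le1$, and take the largest threshold. ∎

## V. CHAINS WITH FEW EXCITED MODES

We now allow arbitrary masses, spring constants, and natural lengths.

### A. Obstructions

**Proposition 1.** *Every DIC has the following properties.*

*(a) If only one mode is excited, no joint is oblique.*

*(b) If only two modes are excited, no two adjacent joints are both oblique.*

*(c) If $N\le4$, no joint is oblique.*

*(d) If the chain is homogeneous, at least one joint is collinear.*

The proof is in Appendix E. Part (c) explains why oblique DICs do not arise from vibration alone in three-bead models. Part (d) shows that the construction of Theorem 2 cannot dispense with collinear joints.

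### B. Three modes suffice

**Theorem 3.** *Take any polygonal line with $d\ge1$ corners, arbitrary side lengths, and no right angle. Place a bead at each of its $d+2$ vertices and two auxiliary beads inside its first side. There are masses and spring constants for which this conformation is a DIC with exactly three excited modes and rationally independent frequencies.*

The proof is in Appendix F. The first three springs carry the three modes, and the tails of these modes hold all the corners.

Neither number can be lowered in general. By Proposition 1(c), a single oblique corner already requires two auxiliary beads. With two auxiliary beads and $d\ge4$ oblique corners, some two corners remain adjacent. Proposition 1(a) and (b) then require three modes.

### C. An explicit five-bead example

Take four identical springs with $k_i=1$, and

$$
(m_1,\dots,m_5)=\Big(\frac1{31},\frac16,\frac1{44},\frac16,\frac1{31}\Big),\qquad\phi^*=\Big(0,\frac\pi3,0\Big).
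$$

Put $b=44\cos\phi_2$ and $b'=6\cos\phi_1=6\cos\phi_3$. Reflection symmetry splits $J$ into the two blocks

$$
\begin{pmatrix}37&-b'\\-b'&50\pm b\end{pmatrix}.
$$

At $(b,b')=(22,6)$ the eigenvalues are $36,73$ for the upper sign and $25,40$ for the lower sign. We excite the following two modes.

| $\lambda$ | weight $f$ | $\partial\lambda/\partial b$ | $\partial^2\lambda/\partial b^2$ | $\partial\lambda/\partial b'$ |
|---|---|---|---|---|
| 36 | 37 | $1/37$ | $-72/37^3$ | $-12/37$ |
| 40 | 5 | $-1/5$ | $72/15^3$ | $4/5$ |

Equation (5), applied in the variables $b$ and $b'$, gives $\partial U/\partial b=0$, $\partial U/\partial b'=-8$, and

$$
\frac{\partial^2U}{\partial b^2}=\frac8{75}-\frac{72}{1369}-\frac1{2664}-\frac1{400}>0.
$$

By symmetry, the two outer joints contribute equally to $\partial U/\partial b'$. Hence Eq. (6) holds, and the $60^\circ$ bend is a DIC.

The frequencies are $5,6,\sqrt{40},\sqrt{73}$, whose first resonance has order 11. Theorem 1 therefore applies with $R=10$. Released from rest at $\phi^*$ with the extensions

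$$
\rho=\epsilon\big[\,6\,(6,1,-1,-6)+\sqrt{40}\,(2,-1,-1,2)\big],
$$

the chain keeps its shape for $|t|\le\epsilon^{-8}$ when $\epsilon$ is small.

## VI. SUMMARY AND DISCUSSIONS

We have shown that DICs are not confined to straight and folded chains. A homogeneous chain with no bending stiffness can store any planar curve, to any accuracy, in the energies of its spring modes. With designed masses and springs, three modes and two auxiliary beads store any polygonal line without right angles exactly. Theorem 1 turns these minima into stability statements for the full dynamics.

The minima of Theorem 2 are nondegenerate in $\phi$. Multiplying all actions by a large factor therefore makes them survive any given smooth bending potential, with an arbitrarily small displacement.

The results have the following limits.

- Stability is local. Since $U$ depends only on $\cos^2\phi_i$, the initial condition selects among $\pm\phi_i$ and $\pi\pm\phi_i$.
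- The lifetime exceeds every power of $1/\epsilon$, but stability for all time is not proved.
- We have not estimated $N_0$ or $\epsilon_0$, and the mass ratios in the proof of Theorem 3 are large.
- In three dimensions $J$ is independent of the dihedral angles, so $U$ cannot fix them.

It remains open whether an inhomogeneous chain with $N\ge5$ can have a DIC in which every joint is oblique.

## Appendix A: Proof of Theorem 1

Decrease $\sigma$ so that the nonresonance condition holds on $|\phi-\phi^*|\le2\sigma$ and $\phi^*$ is the unique minimizer of $V_{\rm eff}$ there. Energy conservation gives $\rho,\pi,L=O(\epsilon)$ for all time. We follow the solution as long as $|\phi-\phi^*|\le\sigma$.

Evaluate $B$ and $C$ at $\rho=0$. Let $W(\phi)$ be the matrix with rows $\omega_j^{-1/2}u_j^{\rm T}K^{1/2}$. The generating function

$$
S(\rho,\theta;Y,\Lambda)=\Lambda\cdot\theta+Y\cdot W\rho-\rho\cdot A^{-1}B\Lambda
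$$

defines canonical variables $(X,\Theta;Y,\Lambda)$ for small $\rho,\pi,L$. They satisfy

$$
X=W\rho,\qquad\pi=W^{\rm T}Y-A^{-1}B\Lambda,\qquad\Theta=\theta+O(\epsilon),\qquad\Lambda=L+O(\epsilon^2).
$$

Expand $H$ in homogeneous polynomials of $w=(X,Y,\Lambda,\epsilon)$, with coefficients smooth in $\Theta$. The lowest part is

$$
H_2=\sum_j\omega_j(\Theta)\,\frac{X_j^2+Y_j^2}2+\tfrac12\Lambda^{\rm T}G(\Theta)\Lambda+\epsilon^2V_{\rm bend},\qquad G=C-B^{\rm T}A^{-1}B>0.
$$

Moreover, $(X_j^2+Y_j^2)/2=\epsilon^2\mathcal I_j+O(\epsilon^3)$.

The $(X,Y)$ part of the Poisson bracket lowers the total degree by two, whereas the $(\Theta,\Lambda)$ part lowers it by one. Let $\chi$ have degree $r\ge3$. Its time-one flow leaves the terms of $H$ of degree below $r$ unchanged. It changes the terms of degree $r$ only by the $(X,Y)$ bracket of $\chi$ with $H_2$.

Put $\zeta_j=X_j+\mathrm iY_j$. This bracket multiplies the monomial $\zeta^\alpha\bar\zeta^{\alpha'}$ by $\pm\mathrm i(\alpha-\alpha')\cdot\omega(\Theta)$, which is nonzero for $\alpha\ne\alpha'$ and $r\le R$. We can therefore remove all such monomials successively for $r=3,\dots,R$. The resulting transformation moves the variables by $O(\epsilon^2)$.

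In the final variables, $H$ is a function of $(|\zeta_j|^2,\Lambda,\Theta,\epsilon)$ plus a smooth remainder that vanishes to order $R+1$ in $w$. Hence $d|\zeta_j|^2/dt=O(\epsilon^{R+1})$. This gives $\mathcal I(t)-\mathcal I(0)=O(\epsilon)$ for $|t|\le\epsilon^{2-R}$.

Finally, $H=H_2+O(\epsilon^3)$ is conserved and $G>0$, so

$$
V_{\rm eff}(\phi(t))\le V_{\rm eff}(\phi^*)+O(\delta+\epsilon).
$$

For small $\delta$ and $\epsilon$, the right-hand side lies below the minimum of $V_{\rm eff}$ on $|\phi-\phi^*|=\sigma$. The solution cannot reach this sphere. ∎

## Appendix B: Proof of Lemma 2

Let $D_{i,j}$ be the principal minor of $J$ on the indices $i,\dots,j$, with empty minors equal to one. Put

$$
g_i=\frac{D_{1,i-1}}{D_{1,i}},\qquad g_i'=\frac{D_{i+2,n}}{D_{i+1,n}}.
$$

From $D=D_{1,i}D_{i+1,n}-x_iD_{1,i-1}D_{i+2,n}$ we obtain

$$
-\partial_i\log D=\frac{g_ig_i'}{1-x_ig_ig_i'}.\tag{B1}
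$$

We have $g_1=1/2$ and $g_{i+1}=1/(2-x_ig_i)$. Induction gives $0<g_i<1$ and $|\partial_lg_i|\le1$ for every $l$. The same bounds hold for $g_i'$. At the corner $h_p$, the denominator of Eq. (B1) is at least $1-\xi_p>0$. This proves $\beta_i\ge0$ and the uniform bounds.

Now consider the piece between $h=h_q$ and $h+\ell=h_{q+1}$. Put

$$
\alpha=\frac1{1-x_hg_h},\qquad\alpha'=\frac1{1-x_{h+\ell}\,g'_{h+\ell}},
$$

with $\alpha=1$ if $h=0$ and $\alpha'=1$ if $h+\ell=n$. Both numbers are bounded uniformly in $M$. Inside the piece, the recursion gives

$$
g_{h+i}=1-\frac1{\alpha+i},\qquad g'_{h+i}=1-\frac1{\alpha'+\ell-i}.
$$

Equation (B1) then yields, for $0\le i\le\ell$ including both endpoints,

$$
\beta_{h+i}=\frac{(\alpha+i-1)(\alpha'+\ell-i-1)}{\ell+\alpha+\alpha'-1}.
$$

Consequently,

$$
\beta_{h+i}-\beta_h=\frac{i\,(\ell-i+\alpha'-\alpha)}{\ell+\alpha+\alpha'-1}\ge\frac i3
$$

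for $i\le\ell/2$ and large $\ell$. The other half of the piece is symmetric. ∎

## Appendix C: Proof of Lemma 3

We keep $x_i=1$ at the straight joints and let $\xi$ vary near its target value $\xi^*$. Unit coordinate vectors are denoted by $e_p$.

### 1. Limit of the characteristic polynomial

Put $\lambda=2+\kappa/M$. By Eq. (3), the vector $(P_i,-P_{i-1})^{\rm T}$ is advanced by $T\,{\rm diag}(1,x_i)$, where

$$
T=\begin{pmatrix}\kappa/M&1\\-1&0\end{pmatrix},\qquad-T^2=\mathbb 1+\frac\kappa M\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O(M^{-2}).
$$

Thus $(-T^2)^{M_q}\to\mathcal R(\kappa s_q)$, where $\mathcal R(\vartheta)$ is the rotation by $\vartheta$. Put $\Xi_p={\rm diag}(1,\xi_p)$ and

$$
\mathcal Q(\vartheta;\xi)=e_1^{\rm T}\,\mathcal R(\vartheta_d)\,\Xi_d\cdots\mathcal R(\vartheta_1)\,\Xi_1\,\mathcal R(\vartheta_0)\,e_1.
$$

Then

$$
(-1)^MP(2+\kappa/M;\xi)\to\mathcal Q(\kappa s;\xi),\tag{C1}
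$$

locally uniformly for complex $(\kappa,\xi)$.

Suppose that for some real $\vartheta^*$ the function $t\mapsto\mathcal Q(\vartheta^*+ts;\xi^*)$ has a simple zero at $t=0$. Let $t=\tau(\xi)$ be its continuation.

The $s_q$ are rationally independent. By Kronecker's theorem, we can choose $\kappa$ so that $\kappa s$ is arbitrarily close to $\vartheta^*$ modulo $2\pi$. This use of dense phases is familiar from quantum graphs [13]. Having fixed $\kappa$, we take $M$ large.

By Eq. (C1), the function $(-1)^MP(2+(\kappa+t)/M;\xi)$ is then uniformly close to $\mathcal Q(\vartheta^*+ts;\xi)$ on a fixed complex neighborhood of $(0,\xi^*)$. Rouché's theorem and Cauchy's estimates give a simple zero close to $\tau$, together with its first two $\xi$-derivatives. Hence Eq. (10) can be achieved with

$$
(v,Q)=(\nabla\tau,\nabla^2\tau)\big|_{\xi^*}.
$$

Since $4-\lambda$ is an eigenvalue whenever $\lambda$ is, it can also be achieved with $(-v,-Q)$. It therefore suffices to obtain Eq. (9) with nonzero $c_\nu$ of either sign.

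### 2. Three modes for each corner

Fix $p$ and a number $a>0$, and put $b=1/(\xi_p^*a)$. Choose

$$
\vartheta^*_{p-1}=\arctan a,\qquad\vartheta^*_p=\arctan b,\qquad\vartheta^*_q=0\ \text{ otherwise}.
$$

In $\mathcal Q(\vartheta^*+ts;\xi)$, the column vector to the right of $\Xi_p$ is a positive multiple of $(\cos\Phi_-,\sin\Phi_-)^{\rm T}$. The row vector to its left is a positive multiple of $(\cos\Phi_+,-\sin\Phi_+)$. Each $\Xi_q$ acts on a small polar angle by the odd map $\Phi\mapsto\arctan(\xi_q\tan\Phi)$. Therefore

$$
\Phi_-=\arctan a+S_-t+O(t^3),\qquad\Phi_+=\arctan b+S_+t+O(t^3),
$$

where $S_\pm>0$ are independent of $a$. The angles $\Phi_\pm$ do not depend on $\xi_p$.

The equation $\mathcal Q=0$ becomes

$$
\Psi(t,\xi):=\log\xi_p+\log\tan\Phi_-+\log\tan\Phi_+=0.
$$

At $(t,\xi)=(0,\xi^*)$, dropping the stars, we find

$$
\begin{aligned}
Z:=\Psi_t&=(S_-+\xi_pS_+)\,a+(S_-+S_+/\xi_p)\,a^{-1}>0,\\
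\Psi_{tt}&=(S_-^2-\xi_p^2S_+^2)\,a^2-(S_-^2-S_+^2/\xi_p^2)\,a^{-2}.
\end{aligned}
$$

In particular, the zero is simple.

Put $y=(S_-+\xi_pS_+)a/Z$, which ranges over $(0,1)$ as $a$ varies. Put also $\chi(r)=(S_--rS_+)/(S_-+rS_+)$. Then

$$
\Psi_{tt}/Z^2=\chi(\xi_p)\,y^2-\chi(1/\xi_p)\,(1-y)^2.
$$

Since $\tau=0$ whenever $\xi_p=\xi_p^*$, all derivatives of $\tau$ not involving $\xi_p$ vanish. Implicit differentiation gives the remaining ones, for $q\ne p$:

$$
\begin{aligned}
Z\frac{\partial\tau}{\partial\xi_p}&=-\frac1{\xi_p},\qquad Z\frac{\partial^2\tau}{\partial\xi_p\partial\xi_q}=\frac1{\xi_pZ}\frac{\partial Z}{\partial\xi_q},\\
Z\frac{\partial^2\tau}{\partial\xi_p^2}&=\frac{1-\chi(\xi_p)\,y^2+\chi(1/\xi_p)\,(1-y)^2}{\xi_p^2}.
\end{aligned}
$$

The first expression is constant in $y$. The second is affine in $y$, because $\partial Z/\partial\xi_q$ is a linear combination of $a$ and $1/a$. The third is quadratic in $y$. Its leading coefficient is negative, because $\chi$ is strictly decreasing and $\xi_p<1$.

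Take $y=1/4,\,1/2,\,3/4$ with the coefficients $-Z,\,2Z,\,-Z$, each $Z$ evaluated at its own $y$. This second difference cancels the gradients and the mixed derivatives, and it leaves a positive multiple of $e_pe_p^{\rm T}$. Normalizing and summing over $p$ gives Eq. (9). The gradients span $\mathbb R^d$, since those for corner $p$ are nonzero multiples of $e_p$. ∎

## Appendix D: Rational independence

Let $N$ be an odd prime. The frequencies of the straight homogeneous chain are $2\cos(\pi j/2N)$, $1\le j\le N-1$. Their rational independence is a result of Hemmer [14], whose proof we recall.

An integer relation with coefficients $z_j$ makes $e^{\mathrm i\pi/2N}$ a root of $\sum_jz_j(X^{N-1+j}+X^{N-1-j})$. This polynomial has degree at most $2N-2$. It is therefore a constant multiple of the minimal polynomial $\sum_{r=0}^{N-1}(-X^2)^r$. Comparing the coefficients of $X^{N-1}$ shows that the constant is zero.

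For $z\ne0$, the function $z\cdot\omega(\xi)$ is analytic on a connected neighborhood of $(0,1]^d$. It is nonzero at $\xi=(1,\dots,1)$, so its zero set has measure zero. There are only countably many choices of $N$, of the corner positions, and of $z$. This completes the proof of Theorem 2. ∎

## Appendix E: Proof of Proposition 1

*Parts (a) and (b).* By Eq. (3), $P$ is jointly affine in any two adjacent variables $(x_i,x_{i+1})$. Suppose that a simple eigenvalue has zero derivative along a direction in this plane. It is then constant along the corresponding line.

At a DIC, the derivative of $U$ vanishes at every oblique joint. With one excited mode, that eigenvalue is therefore constant in $x_i$. With two excited modes and two adjacent oblique joints, choose a direction that annihilates the gradient of one eigenvalue. Stationarity forces it to annihilate the other gradient too. In both cases $U$ is constant along a segment, which contradicts strictness.

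*Part (c).* For $n=2$ the eigenvalues are $(a_1+a_2)/2\pm r$, where $r$ is strictly increasing in $x_1$. Since $U$ is concave in $r$, it has no strict interior minimum.

For $n=3$, we may suppose by symmetry that joint 2 is oblique. The case $x_1=0$ reduces to $n=2$, so let $x_1>0$. We have

$$
P(\lambda)=\prod_{i=1}^3(\lambda-a_i)-x_1(\lambda-a_3)-x_2(\lambda-a_1).
$$

If $a_1=a_3$, lowering $x_1$ and raising $x_2$ equally leaves $U$ unchanged.

Otherwise, $x\mapsto(\lambda_1,\lambda_2,\lambda_3)$ is a local diffeomorphism onto the plane of fixed trace, and

$$
x_1=\frac{\prod_j(a_1-\lambda_j)}{a_3-a_1}.
$$

Thus $\log x_1$ is locally concave in the eigenvalues. In this plane, choose a line through the given point along which $\log x_1$ has zero derivative. Near the point, $x_1$ does not exceed its initial value and joint 2 stays oblique, so the line corresponds to actual conformations. Since $U$ is concave along it, the point is not a strict minimum.

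*Part (d).* Suppose that no joint is collinear. Not all angles are right angles, because the frequencies are distinct. Multiply every $\cos\phi_i$ by a factor near one. The eigenvalues are affine in this factor, so $U$ is concave in it, which again excludes a strict minimum. ∎

## Appendix F: Proof of Theorem 3

Let $n=d+3$, and let $\varphi_1,\dots,\varphi_d$ be the corner angles. We first construct the matrix and then find a chain that realizes it.

### 1. The three modes

Write $J=s\mathbb 1+J'$. Let $J'$ have the diagonal $(0,0,0,\gamma_1,\dots,\gamma_d)$ with $\gamma_p\in(-4,0)$, and let $x=(8,8,\xi_1,\dots,\xi_d)$.

At $\xi=0$, the leading $3\times3$ block of $J'$ has the eigenvalues $\mu^0=(-4,0,4)$. The squared last components of its unit eigenvectors are $w=(\tfrac14,\tfrac12,\tfrac14)$. These eigenvalues are simple in $J'$ and continue to analytic functions $\mu_j$. We excite them with the weights $f=(9,12,7)$, and put $F=\sum_jf_j\mu_j$.

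At $\xi=0$ we have $F=-2\sqrt{x_1+x_2}$. Hence $\partial_1F<0$ and $\partial_2F<0$ for small $\xi$.

For $\xi\ne0$, the $\mu_j$ solve $\mathcal G(\mu)\Sigma_1(\mu)=1$, where

$$
\mathcal G(\mu)=\sum_j\frac{w_j}{\mu-\mu_j^0},\qquad\Sigma_p(\mu)=\frac{\xi_p}{\mu-\gamma_p-\Sigma_{p+1}(\mu)},\qquad\Sigma_{d+1}=0.
$$

In particular,

$$
\mu_j=\mu_j^0+w_j\Sigma_1(\mu_j^0)+O(\xi_1^2).\tag{F1}
$$

### 2. Stationarity

The function $F$ does not depend on $\xi_p$ when an earlier $\xi_q$ vanishes. Hence

$$
\frac{\partial F}{\partial\xi_p}=\xi_1\cdots\xi_{p-1}\,\Gamma_p(\xi,\gamma),
$$

with $\Gamma_p$ analytic. Equation (F1) gives

$$
\Gamma_p(0,\gamma)=\sum_j\tau_j^{(p)},\qquad\tau_j^{(p)}=\frac{f_jw_j}{(\mu_j^0-\gamma_p)\prod_{q<p}(\mu_j^0-\gamma_q)^2}.
$$

As $\gamma_p$ crosses $(-4,0)$, this sum increases from $-\infty$ to $+\infty$ with positive derivative. We choose $\gamma_1,\gamma_2,\dots$ successively so that all the sums vanish. The first choice is $\gamma_1=-3$, for which $\tau^{(1)}=(-\tfrac94,2,\tfrac14)$.

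The Jacobian $\partial\Gamma/\partial\gamma$ is triangular and invertible. For $\xi=(t,\dots,t)$ with small $t>0$, the implicit function theorem gives $\gamma(t)$ such that all $\Gamma_p$ vanish. Then $\nabla_\xi F=0$.

### 3. Positivity of the Hessian

Let $b_p=\partial\Gamma_p/\partial\xi_p$ at $t=0$. We claim that every $b_p$ is positive.

For $p=1$, set $\xi_2=0$ and expand $\xi_1\mathcal G(\mu)/(\mu+3)=1$. This gives $b_1=2\sum_j\tau_j^{(1)}g_j$, where $g_j$ is the constant term of the Laurent series of $\mathcal G(\mu)/(\mu+3)$ at $\mu_j^0$. Explicitly,

$$
g=\Big(-\frac3{32},-\frac1{18},\frac{27}{1568}\Big),\qquad b_1=2\Big(\frac{27}{128}-\frac19+\frac{27}{6272}\Big)>0.
$$

For $p\ge2$, the coefficient of $\xi_1\cdots\xi_{p-1}\xi_p^2$ in $\Sigma_1(\mu)$ is

$$
(\mu-\gamma_p)^{-2}(\mu-\gamma_{p-1})^{-3}\prod_{q<p-1}(\mu-\gamma_q)^{-2}.
$$

Equation (F1) therefore gives

$$
b_p=2\sum_j\frac{X_j^2}{Y_j},\qquad X=\tau^{(p)},\quad Y=\tau^{(p-1)}.
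$$

Both $X$ and $Y$ have zero sum, and $Y_1<0<Y_2,Y_3$. The Cauchy–Schwarz inequality yields

$$
\frac{X_2^2}{Y_2}+\frac{X_3^2}{Y_3}\ge\frac{(X_2+X_3)^2}{Y_2+Y_3}=-\frac{X_1^2}{Y_1}.
$$

Equality would require $\gamma_{p-1}\gamma_p=(4-\gamma_{p-1})(4-\gamma_p)$, which is impossible for negative $\gamma_{p-1},\gamma_p$. Hence $b_p>0$.

At the stationary point, the $(p,q)$ entry of $\nabla_\xi^2F$ with $q\le p$ is $t^{p-1}\partial\Gamma_p/\partial\xi_q$. Divide the $p$th row and the $p$th column by $t^{(p-1)/2}$, for every $p$. The resulting matrix tends to ${\rm diag}(b_1,\dots,b_d)$ as $t\to0$. We fix $t>0$ so small that $\nabla_\xi^2F>0$ and $\partial_1F,\partial_2F<0$.

By Eq. (5), $\nabla U=\nabla F$ and $\nabla^2U=\nabla^2F+O(1/s)$. Thus Eq. (6) holds for all large $s$.

### 4. Realization by a chain

Set $\bar x=(8,\,8,\,t/\cos^2\varphi_1,\dots,t/\cos^2\varphi_d)$. We solve Eq. (2) by the usual recursion for spring-mass chains [15]. With $\alpha_i=k_i/m_i$ and $\alpha_i'=k_i/m_{i+1}$, Eq. (2) reads

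$$
\alpha_i+\alpha_i'=a_i,\qquad\alpha_i'\,\alpha_{i+1}=\bar x_i.
$$

Take $s$ so large that every $a_i\ge1+\max_l\bar x_l$. Starting from $\alpha_1=1$, induction gives $0<\alpha_i\le1$ and $\alpha_i'>0$. Then $m_1=1$, $m_{i+1}=m_i\alpha_i/\alpha_i'$, and $k_i=\alpha_im_i$ are all positive. The natural lengths do not enter $J$, so we choose them to fit the polygonal line. Lemma 1 shows that the conformation is a DIC.

Finally, the eigenvalues $\mu_1,\dots,\mu_n$ of $J'$ are distinct, because all $x_i>0$. For an integer vector $z\ne0$, the analytic function $s\mapsto\sum_jz_j\sqrt{s+\mu_j}$ is not identically zero, since its branch points are distinct. The frequencies are therefore rationally independent for all but countably many $s$. ∎
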